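\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Ga}{{\mathbf{G}}_{\rm a}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\R}{R}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{UNIRATIONALITY AND THE LOWER CENTRAL SERIES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
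Let $K$ be a field of degree of imperfection $r\geq 1$. We prove that the $j$th term of the lower central series is unirational for every extension $G$ of unirational $K$-groups if and only if $j\geq r$. The case $j=1$ is Rosengarten's answer to a question of Achet. More precisely, the quotients of the groups $G/G_{\uni}$ are exactly the unirational unipotent groups of nilpotency class less than $r$. When $r\leq\max(\mathrm{char}(K),3)$ or $r=\infty$, each of these is itself of the form $G/G_{\uni}$. We also show that Rosengarten's quotient criterion for unirationality is optimal in every degree of imperfection.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be an imperfect field of characteristic $p$, and let $r$ be its degree of imperfection, so that $[K:K^p]=p^r$. An algebraic $K$-group is {\em unirational} if it is schematically dominated by an open subscheme of an affine space. Over a perfect field this just means smooth, connected and affine, but over $K$ it is a real restriction. Each smooth $K$-group $G$ has a largest unirational subgroup $G_{\uni}$, which is normal. One would like it to behave as a radical, so that $G/G_{\uni}$ has no nontrivial unirational subgroup. This led Achet to ask whether unirationality passes to commutative extensions \cite[Question 4.9]{achet}.

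Rosengarten showed that it passes to all extensions when $r=1$ \cite[Th.\,2.4]{ext}, and he gave commutative counterexamples over every field with $r\geq 2$ \cite[\S3]{ext}. For commutative wound unipotent groups, the positive result also appears in work of Overkamp and Suzuki \cite[\S10]{os}. Lourdeaux and Zidani use the general case in their extension of Serre's Conjecture I \cite{lz}. These results leave open how much of an extension must be unirational when $r\geq 2$.

In this paper we answer that question in terms of the lower central series $G=\D_1G\supset \D_2G\supset\cdots$. We prove that {\em $\D_jG$ is unirational for every extension $G$ of unirational $K$-groups if and only if $j\geq r$} (Corollary \ref{sharp}). Rosengarten's theorem and counterexamples together form the case $j=1$. In \S\ref{uppersec} we prove the ``if'' direction (Theorem \ref{upper}). It holds for all {\em ext-unirational} groups, meaning those with a subnormal series whose factors are unirational. This direction is a d\'evissage from the rigidity results of \cite{rig} and \cite{ext}.

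Most of the work lies in the converse. In \S\ref{blocksec} we use matrices over rings of Witt vectors to build extensions with unirational kernel in which no nonconstant rational curve of the quotient lifts. The obstruction to lifting is a bound on orders of poles. In \S\ref{polysec} we use polynomial maps to apply this construction to general unipotent groups.

Finally, in \S\ref{mainsec} we prove the main result (Theorem \ref{main}): {\em as $G$ ranges over the extensions of two unirational groups, the quotients of $G/G_{\uni}$ are exactly the unirational unipotent groups of nilpotency class less than $r$}. If $r\leq\max(p,3)$ or $r=\infty$, then each of these groups is isomorphic to some $G/G_{\uni}$. For the remaining $r$ we prove this refinement only for certain groups, including the $r\times r$ unitriangular group. We deduce that ext-unirational groups have unbounded length once $r\geq 2$ (Corollary \ref{length}). We also return to the criterion \cite[Th.\,5.7]{ext}, which says that for $r>1$ a smooth connected unipotent group $U$ is unirational if $U/\D_rU$ is. We show that no earlier term of the series can replace $\D_rU$ (Example \ref{quotex}). This was known for $r\leq 3$ \cite[Ex.\,5.9]{ext}.

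\subsection*{Notation and Conventions}

The symbols $K$, $p$ and $r\in\{1,2,\dots,\infty\}$ keep the meaning above. We write $K_s\subset k$ for separable and algebraic closures of $K$. All $K$-groups are affine and of finite type. We set $\D_{j+1}G:=[G,\D_jG]$ and let $\D_\infty G$ be the stable term. Thus $G$ has class $\leq c$ when $\D_{c+1}G=1$. A smooth connected unipotent group is {\em wound} if it contains no copy of $\Ga$. For a power $m$ of $p$, we write $F_m\colon X\to X^{(m)}$ for the relative Frobenius morphism.

We use two facts without comment. First, morphisms from geometrically integral varieties to $G$ whose images contain $1$ generate a smooth connected subgroup. Its $k$-points are abstractly generated by these images, and it is the image of a finite product of the varieties \cite[Ch.\,I, 2.2]{borel}. Hence it is unirational if they are. Second, unirationality and the formation of $G_{\uni}$ are insensitive to separable field extension, and $G_{\uni}$ is normal in $G$ when $G$ is smooth \cite[Th.\,1.6, Cors.\,7.10, 7.11]{rig}.

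\section{The lower central series of an ext-unirational group}
\label{uppersec}

A smooth unipotent $K$-group $U$ is {\em permawound} if every $K$-group $E$ in an exact sequence $U\to E\to\Ga\to1$ contains a copy of $\Ga$ \cite[Def.\,1.2]{perm}. We need the following results of Rosengarten.

\begin{itemize}
\item[(R1)] Permawound groups are unirational \cite[Th.\,1.9(i)]{rig}, and they are stable under extensions \cite[Prop.\,2.1]{ext}.
\item[(R2)] Let $G_1,\dots,G_m$ be unirational $K$-groups, let $Z$ be wound unipotent, and let $f\colon\prod G_i\to Z$ be a morphism which is trivial whenever some coordinate is $1$. If $m>r$, then $f$ is trivial \cite[Th.\,1.3]{rig}. If $m=r$, then $f$ generates a permawound subgroup \cite[Prop.\,5.6]{ext}.
\item[(R3)] The centralizer of a torus in an ext-unirational group is ext-unirational \cite[Prop.\,4.7]{ext}. An extension of a unirational group by a torus is unirational \cite[Lem.\,2.3]{ext}.
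\end{itemize}

We first extend (R2). Call a morphism from a product of groups to a commutative group {\em multi-additive} if it is a homomorphism in each variable. Note that quotients of ext-unirational groups are ext-unirational.

\begin{lemma}
\label{multi}
Let $G_1,\dots,G_m$ be ext-unirational, and let $f\colon\prod G_i\to Z$ be a multi-additive map which generates the commutative wound unipotent group $Z$. If $m>r$, then $Z=0$. If $m=r$, then $Z$ is permawound.
\end{lemma}

\begin{proof}
Let $Y$ be a commutative $K$-group receiving no nonzero multi-additive map from a product of $m$ unirational groups. We claim that it receives none from a product $\prod H_i$ of $m$ ext-unirational groups. We induct on $\sum\dim H_i$. If some $H_i$ is not unirational, then $(H_i)_{\uni}$ and $H_i/(H_i)_{\uni}$ are both ext-unirational of smaller dimension. By induction, the map vanishes when the $i$th variable is restricted to the former. It therefore descends to the latter, and vanishes by induction again.

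If $m>r$, then by (R2) the claim applies to $Y=Z$. If $m=r$, let $Z'\subset Z$ be a permawound subgroup of maximal dimension. Then $Y:=Z/Z'$ is wound by the definition of permawoundness, and it has no nonzero permawound subgroup by (R1). By (R2) the claim applies to $Y$. So $f$ lands in $Z'$, and $Z=Z'$.
\end{proof}

\begin{lemma}
\label{unipcase}
If $U$ is an ext-unirational unipotent $K$-group and $j\geq r$, then $\D_jU$ is unirational.
\end{lemma}

\begin{proof}
We use iterated commutators, as in \cite[Th.\,1.5]{rig} and \cite[Th.\,5.7]{ext}. We may assume that $K=K_s$. The maximal split subgroup $S$ of $\D_jU$ is normalized by $U(K)$, hence by $U$, and $\D_jU/S$ is wound \cite[Th.\,B.3.4]{cgp}. Since $S$-torsors over affine schemes are trivial, $\D_jU\simeq S\times(\D_jU/S)$ as schemes. We may therefore replace $U$ by $U/S$ and assume that $\D_jU$ is wound. We may also assume that it is nontrivial.

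Let $m\geq j$ be the class of $U$. The map $U^m\to\D_mU$ given by $[u_1,[u_2,\dots,u_m]\dots]$ is multi-additive, and it generates the nontrivial commutative wound group $\D_mU$. Lemma \ref{multi} shows that $m=j=r$ and that $\D_jU$ is permawound. It is then unirational by (R1).
\end{proof}

\begin{theorem}
\label{upper}
Let $G$ be an ext-unirational $K$-group. Then $\D_jG$ is unirational for all $j\geq r$. In particular, $G/G_{\uni}$ is unipotent of class less than $r$.
\end{theorem}

\begin{proof}
We may assume that $K=K_s$. Let $T\subset G$ be a maximal torus and put $C:=Z_G(T)$. By (R3), the unipotent group $C/T$ is ext-unirational, so $\D_j(C/T)$ is unirational by Lemma \ref{unipcase}. It follows that $\D_jC$ is unirational. For $j=1$ this is (R3). For $j>1$ we have $\D_jC\simeq\D_j(C/T)$, because $C_k$ is the product of $T_k$ and a unipotent group.

Choose a cocharacter $\nu$ of $T$ with centralizer $C$. The subgroups $U^{\pm}$ contracted to $1$ under conjugation by $\nu^{\pm1}$ are split unipotent and normalized by $C$, and $U^-CU^+$ is open in $G$ \cite[Props.\,2.1.8, 2.1.10]{cgp}. Hence $U^+$ and $U^-$ generate a normal unirational subgroup $S$ with $G=SC$. The image of $T$ in the nilpotent group $G/\D_jG$ is central, so $U^\pm$ have trivial image there. Thus $S\subset\D_jG$, and $\D_jG=S\cdot\D_jC$ is unirational. Finally, $G/G_{\uni}$ is unipotent because $T\subset G_{\uni}$.
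\end{proof}

\section{Extensions in which no rational curve lifts}
\label{blocksec}

\begin{definition}
Let $H$ be a smooth unipotent $K$-group. An exact sequence of unipotent $K$-groups
\[
1\longrightarrow N\longrightarrow G\longrightarrow H\longrightarrow 1
\]
is a {\em blocking extension} of $H$ if $N$ is unirational and the image of $G(K_s(t))$ in $H(K_s(t))$ lies in $H(K_s)$. We call it commutative if $G$ is.
\end{definition}

For a blocking extension one has $G_{\uni}=N$. Indeed, over $K_s$, a rational map from an affine space to $G$ induces a map to $H$ which is constant on lines, hence constant.

\begin{lemma}
\label{reduce}
A smooth unipotent $K$-group $H$ has a blocking extension in each of the following cases.
\begin{itemize}
\item[(i)] There is a homomorphism $H\to H'$ with finite kernel, and $H'$ has a blocking extension.
\item[(ii)] $H_{K_s}$ has a blocking extension.
\end{itemize}
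If $H$ and the given extension are commutative, then the new extension may be taken commutative.
\end{lemma}

\begin{proof}
For (i), pull back the extension. A $K_s(t)$-point of $H$ with constant image in $H'$ lies in a finite $K_s$-scheme, so it is constant.

For (ii), descend the extension to a finite separable $K'/K$, apply $\R_{K'/K}$, and pull back along $H\to\R_{K'/K}(H_{K'})$. Over $K_s$, the new kernel is a product of conjugates of the old one, so it is unirational. Over $K_s$ the new extension also maps to the old one compatibly with the projections to $H$, so it is blocking.
\end{proof}

Fix positive integers $c,n,s$ with $c<r$, and $p$-independent elements $\lambda_0,\dots,\lambda_c\in K$. Put $Q:=p^s$ and $q:=p^{n-1}Q$. Let $W$ be the ring scheme of Witt vectors of length $n$, with Teichm\"uller map $[\,\cdot\,]$ and Verschiebung $V$. Define a ring scheme $B$ over $K$ by
\[
B(R):=W(R)[x_0,\dots,x_c]/(x_0^q-[\lambda_0],\dots,x_c^q-[\lambda_c]),
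\]
and let $B_0\subset B$ be the subring scheme generated over $W$ by the $x_i^Q$. As groups, $B$ and $B_0$ are powers of $W$. Each point $f$ of $B$ has a unique expansion
\[
f=\sum_{\alpha\in\{0,\dots,Q-1\}^{c+1}}f_\alpha x^\alpha,\qquad f_\alpha\in B_0.
\]
We define two ring homomorphisms by
\begin{align*}
\phi&\colon B\to B_0, & \phi|_W&=F_Q, & \phi(x_i)&=x_i^Q,\\
\Phi&\colon B\to W, & \Phi|_W&=F_q, & \Phi(x_i)&=[\lambda_i].
\end{align*}
They satisfy $\Phi\circ\phi=F_Q\circ\Phi$.

We will study the equation $\phi(f)=f_0$. When $n=s=1$ it reads $\sum\lambda^\alpha f_\alpha^p=f_0$, which for a full $p$-basis defines the group $\mathscr V$ of \cite{perm}. The next lemma is a version of the familiar fact that forms fixed by the Cartier operator have simple poles.

\begin{lemma}
\label{poles}
Let $f\in B(K(t))$ satisfy $\phi(f)=f_0$. Then at every closed point of $\PP^1_K$, each Witt coordinate of each $\Phi(f_\alpha)$ has a pole of order at most $p^{n-1}q$.
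\end{lemma}

\begin{proof}
Replacing $t$ by $1/t$ if necessary, we may assume that the point is given by an irreducible $\pi\in K[t]$. Let $C$ be a Cohen ring of $K$. Extend the $\lambda_i$ to a $p$-basis of $K$ and choose lifts $\widetilde\lambda_i\in C$ of its members. Let $\sigma$ be the lift of Frobenius to $C[t]$ that raises $t$ and each $\widetilde\lambda_i$ to the $p$th power. Lift $\pi$ to $\widetilde\pi\in C[t]$, and put
\[
\mathcal O:=C[t]_{(p,\widetilde\pi)}/p^n\ \subset\ \mathcal L:=C[t]_{(p)}/p^n,\qquad \varpi:=\widetilde\pi^{\,p^{n-1}}.
\]
Then $\sigma$ acts on both rings, $\mathcal L=\mathcal O[1/\varpi]$, and $\sigma(\varpi)=\varpi^p$.

Let $\mu$ range over the monomials in $t$ and the lifted $p$-basis with exponents less than $Q$. Each $u\in\mathcal L$ is uniquely a finite sum $\sum_\mu\sigma^s(u_\mu)\mu$ with $u_\mu\in\mathcal L$, and the same holds with $\mathcal O$ in place of $\mathcal L$. Indeed, this is true modulo $p$, and both rings are flat over $\Z/p^n$. Hence, for $\ell\geq0$,
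\begin{equation}
\label{contract}
u\in\varpi^{-Q\ell}\mathcal O\quad\Longrightarrow\quad u_\mu\in\varpi^{-\ell}\mathcal O\ \text{ for all }\mu.
\end{equation}

The Dieudonn\'e--Cartier homomorphism attached to $\sigma$ \cite[Ch.\,0, \S1.3]{illusie} gives a ring map $\delta\colon\mathcal L\to W(K(t))$ lifting the identity of $K(t)$. It satisfies $\delta\sigma=F_p\delta$, $\delta(\widetilde\lambda_i)=[\lambda_i]$, and $\delta(\mathcal O)\subset W(K[t]_{(\pi)})$. It is injective, since every nonzero ideal of $\mathcal L$ contains $p^{n-1}$. If $\widetilde a\in\mathcal L$ lifts $a\in K(t)$, then $\delta(\widetilde a)\equiv[a]$ modulo $V$. So for $0\leq j<n$,
\[
p^j\delta(\widetilde a)^{p^{n-1-j}}=p^j[a]^{p^{n-1-j}}=F_{p^{n-1}}(V^j[a]).
\]
Thus $\delta(\varpi)=[\pi]^{p^{n-1}}$, and $\delta(\mathcal L)$ contains $F_{p^{n-1}}(W(K(t)))$. It follows that $\Phi(B_0(K(t)))\subset F_Q\delta(\mathcal L)$.

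Write $\Phi(f_\alpha)=F_Q\delta(g_\alpha)$ with $g_\alpha\in\mathcal L$, and put $u:=\sum\sigma^s(g_\alpha)\widetilde\lambda^\alpha$. Then $\Phi(f)=\delta(u)$. Applying $\Phi$ to $\phi(f)=f_0$ gives $F_Q\delta(u)=F_Q\delta(g_0)$, so $u=g_0$. Let $\ell\geq0$ be minimal with $u\in\varpi^{-\ell}\mathcal O$. By (\ref{contract}) we have $\ell\leq\lceil\ell/Q\rceil$, so $\ell\leq1$. By (\ref{contract}) again, every $g_\alpha$ lies in $\varpi^{-1}\mathcal O$. Therefore $\Phi(f_\alpha)\in[\pi]^{-q}W(K[t]_{(\pi)})$, which gives the bound.
\end{proof}

The equation $\phi(f)=f_0$ does have nonconstant rational solutions. For $0\leq j\leq c$, set
\begin{equation}
\label{curve}
v_j(z):=(1-[z]x_j)^{-1}=(1-[z]^Qx_j^Q)^{-1}\sum_{l=0}^{Q-1}[z]^lx_j^l.
\end{equation}
The second expression shows that $(v_j)_0=\phi(v_j)$. Since $1-[z]x_j$ divides $1-[\lambda_jz^q]$, the map $v_j$ is defined wherever $\lambda_jz^q\neq1$. It extends over $\infty$ by the formula $v_j=[1/z]([1/z]-x_j)^{-1}$. We have $v_j(0)=1$ and $v_j(\infty)=0$.

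Now fix a function $w\colon\{1,\dots,d\}\to\{0,\dots,c\}$. Let $U_w$ be the unipotent group of $d\times d$ matrices $1+X$ over $W$ with $X_{ab}=0$ unless $w(a)<w(b)$. It is defined over $\mathbf F_p$, so Frobenius twists of its subgroups are again subgroups of it. Call a smooth subgroup $P_0\subset U_w$ {\em column-stable} if $1+X\Delta\in P_0$ whenever $1+X\in P_0$ and $\Delta$ is a diagonal matrix over $W$. This condition may be checked on $k$-points, and it passes to Frobenius twists.

\begin{proposition}
\label{construction}
Assume that $K=K_s$ and $1\leq c<r$. Let $P_0\trianglelefteq P\subset U_w$ be smooth $K$-subgroups with $P_0$ column-stable. Then $H:=P/P_0$ has a blocking extension, which is commutative if $c=1$.
\end{proposition}

\begin{proof}
Choose $s$ so that $Q>c$. For $0\leq i<j\leq c$, let $A_{ij}\subset B$ be the additive subgroup scheme of those $f$ such that $\phi(f)=f_0$, and such that $f_\alpha=0$ unless $x^\alpha$ is a monomial in $x_0,x_{i+1},\dots,x_j$ of degree $\leq j-i$ in $x_0$. For $f\in A_{ij}$, let $\tau_{ij}(f)\in B_0$ be the coefficient $f_{(j-i,0,\dots,0)}$.

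Let $f\in A_{ij}$ and $g\in A_{jl}$. Their expansions share only the variable $x_0$, whose exponent in the product is at most $l-i<Q$. So no exponent reaches $Q$ when the expansions are multiplied. It follows that
\[
(fg)_0=f_0g_0,\qquad fg\in A_{il},\qquad \tau_{il}(fg)=\tau_{ij}(f)\tau_{jl}(g).
\]
(Products of solutions in disjoint sets of variables already appear in \cite[Ex.\,5.9]{ext}.) Hence the matrices $1+X$ with $X_{ab}\in A_{w(a)w(b)}$ for $w(a)<w(b)$, and $X_{ab}=0$ otherwise, form a unipotent $K$-group $\mathcal G$. Applying $\Phi\circ\tau_{w(a)w(b)}$ to the entries gives a homomorphism
\[
\theta\colon\mathcal G\longrightarrow U_w.
\]

Let $A'_{ij}\subset A_{ij}$ consist of the elements $\sum_{l=0}^{j-i}y_lx_0^l$ with $y_l\in B_0$ and $y_{j-i}\in W$. The matrices with entries in the $A'_{ij}$ form a subgroup $\mathcal G'\subset\mathcal G$. The maps $\tau_{ij}$ define a homomorphism $\tau\colon\mathcal G'\to U_w$ with $\theta|_{\mathcal G'}=F_q\circ\tau$. We claim that $\tau$ is smooth and surjective. The only condition on the $y_l$ is
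\[
y_0-\phi(y_0)=\phi\Big(\sum_{l\geq1}y_lx_0^l\Big).
\]
Since $\phi$ has zero differential, $1-\phi$ is an \'etale isogeny of $B_0$. So $A'_{ij}\to B_0^{j-i-1}\times W$ is \'etale and surjective, which proves the claim.

Choose generators $\psi_1,\dots,\psi_e$ of the $K$-algebra $K[H]$. Their pullbacks to $P$ extend to polynomials $\Psi_i$ in the Witt coordinates of $U_w$. Let $D$ bound the degrees of the $\Psi_i$, and choose a power $m$ of $p$ with $m>Dp^{n-1}$. Put
\[
\Gamma:=\tau^{-1}(P^{(m)}),\qquad \Gamma_0:=\tau^{-1}(P_0^{(m)}),\qquad N:=\big(\theta^{-1}(P_0^{(mq)})\big)_{\uni}.
\]
The groups $\Gamma$ and $\Gamma_0$ are smooth, and $\Gamma/\Gamma_0=H^{(m)}$. Since $\theta(\Gamma)\subset P^{(mq)}$, the group $\Gamma(K)$ normalizes $\theta^{-1}(P_0^{(mq)})$, and hence $N$. As $\Gamma(K)$ is dense, $\Gamma$ normalizes $N$.

Next we show that $\Gamma_0\subset N$. For $1+X\in\Gamma_0(K)$, consider the rational curve
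\[
\gamma(z):=1+X\cdot\diag\big(v_{w(1)}(z),\dots,v_{w(d)}(z)\big).
\]
If $f\in A'_{ij}$, then $fv_j\in A_{ij}$ and $\tau_{ij}(fv_j)=\tau_{ij}(f)(v_j)_0$. So $\gamma$ lies in $\mathcal G$, and $\theta(\gamma)-1$ is obtained from $\theta(1+X)-1$ by rescaling the columns. By column-stability, $\gamma$ lies in $\theta^{-1}(P_0^{(mq)})$. Since $\gamma(\infty)=1$, it lies in $N$. Thus $1+X=\gamma(0)\in N(K)$, and $\Gamma_0\subset N$ by density.

We now have homomorphisms
\[
H\xrightarrow{\ F_m\ }H^{(m)}=\Gamma/\Gamma_0\longrightarrow N\Gamma/N\xrightarrow{\ \theta\ }H^{(mq)}
\]
whose composite is $F_{mq}$. Let $G:=N\Gamma\times_{N\Gamma/N}H$. This is an extension of $H$ by the unirational group $N$. If $(g,h)\in G(K(t))$, then $\theta(g)\in P^{(mq)}(K(t))$ lifts $F_{mq}(h)$. Therefore
\[
\psi_i(h)^{mq}=\Psi_i^{(mq)}(\theta(g)),
\]
where $\Psi_i^{(mq)}$ is obtained from $\Psi_i$ by raising its coefficients to the power $mq$. By Lemma \ref{poles}, the right side has poles of order at most $Dp^{n-1}q<mq$. So $\psi_i(h)$ has no poles on $\PP^1_K$, and $h$ is constant. The extension is therefore blocking. If $c=1$, then $\mathcal G$ and $U_w$ are commutative, hence so is $G$.
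\end{proof}

\section{Polynomial maps}
\label{polysec}

We now give an intrinsic condition under which Proposition \ref{construction} applies. It uses polynomial maps in the sense of Passi \cite{passi}. In this section $H$ is a smooth connected unipotent $K$-group, and $I\subset\Z[H(k)]$ is the augmentation ideal.

\begin{definition}
We say that $H$ has {\em polynomial degree $\leq c$} if there is a morphism of $k$-schemes $f\colon H_k\to A$ with finite fibers, where $A$ is a smooth connected commutative unipotent $k$-group, whose additive extension to $\Z[H(k)]$ kills $I^{c+1}$. Explicitly, the last condition says that for all $h_0,\dots,h_c\in H(k)$,
\begin{equation}
\label{alt}
\sum_{S\subset\{0,\dots,c\}}(-1)^{|S|}f\Big(\prod_{i\in S}h_i\Big)=0,
\end{equation}
with the products taken in increasing order.
\end{definition}

This property passes to finite products, and from $H'$ to $H$ if there is a homomorphism $H\to H'$ with finite kernel. Every $A$ as above embeds in a power of $W$ when the length $n$ is large enough \cite[Ch.\,VII, Th.\,2]{serre}.

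Put $\Lambda:=W(k)$, and let $\mathcal A$ be the perfect closure of $k[H]$. Then $W(\mathcal A)$ is a free $\Lambda$-module, and $W(\mathcal A\otimes_k\mathcal A)=W(\mathcal A)\otimes_\Lambda W(\mathcal A)$. For every $\Lambda$-module $E$, evaluation embeds $E\otimes_\Lambda W(\mathcal A)$ in the module of functions $H(k)\to E$. Indeed, this reduces to the case $E=\Lambda/p^i$, where the tensor product is the ring of Witt vectors of length $i$ over $\mathcal A$. Taking $E$ to be a quotient of $W(\mathcal A)$, we obtain the following.

\begin{itemize}
\item[$(\dagger)$] Let $\xi\in W(\mathcal A\otimes_k\mathcal A)$. The functions $\xi(\cdot,h)$, for $h\in H(k)$, span a finitely generated submodule of $W(\mathcal A)$. If they all lie in the span of $e_1,\dots,e_d\in W(\mathcal A)$, then $\xi=\sum e_a\otimes X_a$ for some $X_a\in W(\mathcal A)$.
\end{itemize}

\begin{proposition}
\label{polyblock}
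If $1\leq c<r$ and $H$ has polynomial degree $\leq c$, then $H$ has a blocking extension. It may be taken commutative if $c=1$.
\end{proposition}

\begin{proof}
By Lemma \ref{reduce}(ii) we may assume that $K=K_s$. Let $f\colon H_k\to W^l$ be as in the definition. Let $H(k)$ act on $W(\mathcal A)$ by $(hu)(g):=u(gh)$, and let $M$ be the $\Lambda$-span of the translates of the components of $f$. It is finitely generated by $(\dagger)$, and it is killed by $I^{c+1}$.

Let $M_j\subset M$ be the submodule killed by $I^{j+1}$. Thus $M_{-1}=0$, $M_c=M$, and $IM_j\subset M_{j-1}$. Choose $e_1,\dots,e_d\in M$ and $w\colon\{1,\dots,d\}\to\{0,\dots,c\}$ so that each $M_j$ is spanned by the $e_a$ with $w(a)\leq j$. By $(\dagger)$ there are $X_{ab}\in W(\mathcal A)$, equal to zero unless $w(a)<w(b)$, such that
\[
he_b=e_b+\sum_aX_{ab}(h)e_a\qquad\text{for all }h\in H(k).
\]

Let $L$ be the kernel of the map $\Lambda^d\to M$ given by the $e_a$. It is Zariski closed in $W^d(k)$, being the image of a homomorphism from a power of $W_k$. Define reduced subgroups $P_0\subset P$ of $(U_w)_k$ by
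\[
P(k):=\{g\mid gL=L\},\qquad P_0(k):=\{g\mid(g-1)\Lambda^d\subset L\}.
\]
The group $P_0(k)$ is the kernel of the action of $P(k)$ on $M$, so $P_0$ is normal in $P$. It is column-stable because $L$ is a $\Lambda$-submodule. The matrix $1+X(h)$ lies in $P(k)$ and acts on $M$ as $h$ does. So $h\mapsto1+X(h)$ induces a homomorphism $H(k)\to P(k)/P_0(k)$. Its kernel lies in the finite set $f^{-1}(f(1))$.

Now $k/K$ is purely inseparable. So for a large power $m$ of $p$, the groups $P^{(m)}$ and $P_0^{(m)}$ descend to smooth $K$-subgroups of $U_w$, and $F_m(1+X)$ has coordinates in $K[H]$. We obtain a $K$-homomorphism $H\to P^{(m)}/P_0^{(m)}$ with finite kernel. If $c=1$, the target is commutative, hence so is the smooth connected group $H$. Now apply Proposition \ref{construction} and Lemma \ref{reduce}(i).
\end{proof}

\begin{lemma}
\label{examples}
The group $H$ has polynomial degree $\leq c$ in each of the following cases.
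\begin{itemize}
\item[(i)] $H\subset1+J$, where $J$ is a nonunital associative ring scheme with $J^{c+1}=0$ whose additive group is a power of $W$. In particular, this covers subgroups of the unitriangular group of size $c+1$.
\item[(ii)] $H$ has class $\leq c$, and $c<\max(p,3)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take $f(h):=h-1$. Its additive extension restricts to a ring homomorphism $I\to J(k)$, so it kills $I^{c+1}$.

For (ii), we work over $k$. First suppose that $c<p$. The group $H(k)$ has $p$-power exponent, so the Lazard correspondence applies \cite{lazard}, \cite[Ch.\,10]{khukhro}. That is, there are operations $+$ and $[\,,]$, given by group words, which make $H(k)$ a Lie ring of class $\leq c$, and the original product is given by the Baker--Campbell--Hausdorff formula. Since words are morphisms, $A:=(H,+)$ is a smooth connected commutative affine group. It has $p$-power exponent, so it is unipotent. Let $f\colon H\to A$ be the identity. Then $f(h_0\cdots h_c)$ is a $\Z_{(p)}$-linear combination of Lie monomials of length $\leq c$. Each monomial omits some $h_i$, so it cancels in (\ref{alt}).

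It remains to treat $c=2$. Embed the central subgroup $Z:=\D_2H$ in some $W^l$, and let $b\colon H\times H\to W^l$ be the commutator map. We claim that $b(g,h)=\beta(g,h)-\beta(h,g)$ for some bi-additive $\beta\in W(\mathcal A\otimes_k\mathcal A)^l$.

To prove this, we treat one component of $b$ at a time. It extends to an alternating $\Lambda$-bilinear form on $H(k)^{\rm ab}\otimes\Lambda$. The quotient by the radical of this form is identified with the span of the functions $b(\cdot,h)$. By $(\dagger)$, this span is a finite direct sum of cyclic modules $\Lambda e_a$, and $b(\cdot,h)=\sum X_a(h)e_a$ with $X_a\in W(\mathcal A)$. Each map $h\mapsto X_a(h)e_a$ is additive, so the claim holds with
\[
\beta(g,h):=\sum_{a<a'}b(e_a,e_{a'})X_a(g)X_{a'}(h).
\]

After composing $Z\to W^l$ with a power of Frobenius, we may assume that $\beta$ is a morphism. Being bi-additive, it descends to $(H/Z)^2$. Let $H'$ be the pushout of $H$ along $Z\to W^l$. It is a central extension of $H/Z$ by $W^l$, and $H\to H'$ has finite kernel. The formula $g*h:=gh\,\beta(g,h)^{-1}$ defines a commutative unipotent group law on $H'$. The product $h_0h_1h_2$ is the $*$-sum of the $h_i$ and of the $\beta(h_i,h_j)$ with $i<j$. So the map $H\to(H',*)$ satisfies (\ref{alt}).
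\end{proof}

For groups of arbitrary class we pass to a cover, using an algebraic form of the Magnus expansion. Write $\Lie^j$ for the degree $j$ part of the free Lie algebra on a module. We need two classical facts \cite[Ch.\,5]{mks}. If $\Pi$ is a free group with lower central series $(\Pi_j)$, then $\Pi_j/\Pi_{j+1}=\Lie^j(\Pi^{\rm ab})$. Also, $\Lie^j(\Z^d)$ is a direct summand of $(\Z^d)^{\otimes j}$.

\begin{lemma}
\label{cover}
Let $c\geq1$, and let $H$ be unirational of class $\leq c$. Then $H$ is a quotient of a unirational unipotent $K$-group of polynomial degree $\leq c$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the free group on the set $H(k)\setminus\{1\}$. By a {\em marking} we mean a morphism of $K$-schemes $\iota\colon H\to H'$ with $\iota(1)=1$, where $H'$ is a smooth connected unipotent $K$-group. It induces a homomorphism $\iota_*\colon\Pi\to H'(k)$. Call a marking {\em good} if its target has polynomial degree $\leq c$. We prove the following by induction on $j$, for $1\leq j\leq c+1$:
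\begin{equation}
\label{ind}
\text{for each marking $\iota$ there is a good marking $\kappa$ with }\iota_*(\ker\kappa_*)\subset\iota_*(\Pi_j).
\end{equation}
This is trivial for $j=1$. Assume it for some $j\leq c$, and let $\iota\colon H\to H'$ be a marking. We may assume that $\iota$ generates $H'$, so that $\iota_*(\Pi_i)=(\D_iH')(k)$ for all $i$.

We first find a good marking $\kappa$ such that
\begin{equation}
\label{step}
\iota_*(\Pi_j\cap\ker\kappa_*)\subset\iota_*(\Pi_{j+1}).
\end{equation}
Embed $(\D_jH'/\D_{j+1}H')_k$ in some $W^l$, and put $E:=\Pi^{\rm ab}\otimes\Lambda$. Then $\iota_*$ induces a $\Lambda$-linear map $\xi\colon\Lie^j(E)\to\Lambda^l$. The function
\[
(h_1,\dots,h_j)\longmapsto\xi([h_1,[h_2,\dots,h_j]\dots])
\]
is a morphism $H_k^j\to W^l$ which vanishes when some $h_i=1$. So its components lie in $\mathfrak m^{\otimes j}$, where $\mathfrak m\subset W(\mathcal A)$ is the kernel of evaluation at $1$.

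Choose a $K_{\rm perf}$-basis of the augmentation ideal of the perfect closure of $K[H]$. Its Teichm\"uller lifts form a $\Lambda$-basis of $\mathfrak m$. Let $u_1,\dots,u_d$ be the members of this basis that occur in the above tensors. They are linearly independent modulo $p$, so the map $u=(u_a)\colon E\to\Lambda^d$ is surjective. Moreover, $\xi$ kills every bracket with an entry in $\ker u$. Hence $\xi$ factors through $\Lie^j(\Lambda^d)\subset(\Lambda^d)^{\otimes j}$.

Let $J:=\bigoplus_{i=1}^c(W^d)^{\otimes i}$ be the truncated tensor algebra over $W$. For a large power $m$ of $p$, the formula $\kappa(h):=F_m(1+u(h))$ defines a marking $H\to1+J$. It is good by Lemma \ref{examples}(i). For $\gamma\in\Pi_j$, the degree $j$ part of $\kappa_*(\gamma)$ is $F_m$ applied to the image of $\gamma$ in $\Lie^j(\Lambda^d)$. If this vanishes, then $\xi(\gamma)=0$. This proves (\ref{step}).

Now apply the induction hypothesis to the marking $(\iota,\kappa)$ to get a good marking $\kappa'$. Let $\gamma\in\ker\kappa_*\cap\ker\kappa'_*$. There is some $\gamma'\in\Pi_j$ with $\iota_*(\gamma')=\iota_*(\gamma)$ and $\kappa_*(\gamma')=\kappa_*(\gamma)=1$. By (\ref{step}), $\iota_*(\gamma)\in\iota_*(\Pi_{j+1})$. So the good marking $(\kappa,\kappa')$ completes the induction.

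Finally, apply (\ref{ind}) with $j=c+1$ and $\iota=\mathrm{id}_H$, obtaining a good marking $\kappa\colon H\to H''$. The subgroup of $H\times H''$ generated by $(\mathrm{id},\kappa)$ is unirational and surjects onto $H$. Since $\iota_*(\Pi_{c+1})=1$, its projection to $H''$ is injective on $k$-points. It therefore has polynomial degree $\leq c$.
\end{proof}

\section{The quotient by the maximal unirational subgroup}
\label{mainsec}

We can now prove the main result.

\begin{theorem}
\label{main}
Let $K$ be a field of degree of imperfection $r\geq1$. For a $K$-group $H$, the following are equivalent:
\begin{itemize}
\item[(i)] $H$ is a quotient of $G/G_{\uni}$ for some extension $G$ of two unirational $K$-groups.
\item[(ii)] $H$ is unirational and unipotent of class less than $r$.
\end{itemize}
When they hold, $G$ may be taken wound unipotent. One may also arrange that $H\simeq G/G_{\uni}$ in each of the following cases:
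\begin{itemize}
\item[(a)] $r\leq\max(p,3)$, or more generally $H$ has class less than $\max(p,3)$;
\item[(b)] $r=\infty$;
\item[(c)] $r<\infty$ and $H$ embeds in the unitriangular group of size $r$.
\end{itemize}
\end{theorem}

\begin{proof}
If $G$ is an extension of a unirational group $G''$ by a unirational group, then $G/G_{\uni}$ is a quotient of $G''$, hence unirational. So (i) implies (ii) by Theorem \ref{upper}.

Assume (ii). We may suppose that $H\neq1$. By Lemma \ref{cover}, $H$ is a quotient of a unirational unipotent group $\widetilde H$ of polynomial degree $\leq c$, for some $1\leq c<r$. In cases (a), (b) and (c), Lemma \ref{examples} lets us take $\widetilde H=H$. (In case (b), embed $H$ in a unitriangular group of any size.) By Proposition \ref{polyblock} there is a blocking extension
\[
1\longrightarrow N\longrightarrow G\longrightarrow\widetilde H\longrightarrow1.
\]
Then $N$ and $\widetilde H$ are unirational and $G/G_{\uni}=\widetilde H$. This proves (i) and the last assertion.

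The maximal split subgroup $S\subset G$ lies in $G_{\uni}=N$, and every $K_s(t)$-point of $G/S$ lifts to $G$. So the wound group $G/S$ is again a blocking extension of $\widetilde H$.
\end{proof}

\begin{corollary}
\label{sharp}
Let $j$ be a positive integer. Then $\D_jG$ is unirational for every extension $G$ of two unirational $K$-groups if and only if $j\geq r$.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{upper}. If $j<r$, then by Theorem \ref{main} the unitriangular group of size $j+1$ is of the form $G/G_{\uni}$. It has class $j$, so $\D_jG\not\subset G_{\uni}$.
\end{proof}

In the commutative setting of Achet's question, we obtain the following.

\begin{corollary}
\label{length}
Suppose that $r\geq2$. Every smooth connected commutative unipotent $K$-group is isomorphic to $G/G_{\uni}$ for some smooth connected commutative unipotent $G$. For every $l\geq1$ there is a commutative ext-unirational $K$-group for which every filtration with unirational factors has length at least $l$.
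\end{corollary}

\begin{proof}
The first assertion is Proposition \ref{polyblock} with $c=1$. For the second, put $G_1:=\Ga$ and choose $G_{l+1}$ with $G_{l+1}/(G_{l+1})_{\uni}\simeq G_l$. These groups are ext-unirational. In a filtration of $G_{l+1}$ with unirational factors, the first term lies in $(G_{l+1})_{\uni}$. So its image is such a filtration of $G_l$ with one factor fewer, and we conclude by induction.
\end{proof}

\begin{remark}
When $\max(p,3)<r<\infty$, we do not know whether every $H$ as in Theorem \ref{main}(ii) is isomorphic to some $G/G_{\uni}$. Our method needs $H$ itself to have polynomial degree less than $r$. For abstract groups, the equality of polynomial degree and class is the dimension subgroup conjecture, which is false \cite{rips}.
\end{remark}

We end by showing that the index $r$ in \cite[Th.\,5.7]{ext} cannot be lowered. The idea of twisting a unirational group by a commutative extension comes from \cite[Ex.\,5.9]{ext}, which treats the case $c=2$ below.

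\begin{example}
\label{quotex}
Let $2\leq c<r$. We construct a smooth connected unipotent $K$-group $G$ which is not unirational, although $G/\D_cG$ is. Take $n=s=1$ in \S\ref{blocksec}, so that $B_0=W=\Ga$ and $\phi(f)=\Phi(f)=f^p$. Lemma \ref{poles} then says that if $f\in B(K_s(t))$ satisfies $f^p=f_0$, then all $f_\alpha$ have at most simple poles.

Consider unitriangular matrices over $B$ indexed by $\{0,\dots,c\}$, with elementary matrices $e_{ij}$. Let $N$ be the unirational group generated by the curves $1+v_j(z)e_{j-1,j}$ for $1\leq j\leq c$, with $v_j$ as in (\ref{curve}). For $i<j$, the $(i,j)$ entry $f$ of a point of $N$ involves only $x_{i+1},\dots,x_j$ and satisfies $f^p=f_0$, because these conditions define a subgroup. The element $\zeta:=1+e_{0c}$ is central of order $p$. It lies in $\D_cN$, being the iterated commutator of the elements $1+e_{j-1,j}\in N(K)$.

Let $E:=\{(u,y)\in\Ga^2\mid u=u^p+\lambda_0y^{p^2}\}$, and let $G$ be the quotient of $N\times E$ by the central subgroup of order $p$ generated by $(\zeta,(-1,0))$. The coordinate $y$ makes $G$ an extension of $\Ga$ by $N$. We have $\D_cG=\D_cN$, so
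\[
G/\D_cG\simeq(N/\D_cN)\times\Ga,
\]
which is unirational.

On the other hand, $f(g,u,y):=g_{0c}+u+y^px_0$ defines a morphism $G\to B$ with $f^p=f_0$. Its coefficient of $x_0$ is $y^p$. So at any $K_s(t)$-point of $G$, the function $y^p$ has at most simple poles, which forces $y$ to be constant. Hence $G_{\uni}=N\neq G$.
\end{example}

\end{document}
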